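\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\lm{\lambda}
\newcommand\Lm{\Lambda}
\newcommand\Gm{\Gamma}
\newcommand\om{\omega}
\newcommand\f{\varphi}
\newcommand\eps{\varepsilon}
\newcommand\E{\mathcal E}
\newcommand\RR{\mathcal R}
\newcommand\PW{\mathit{PW}}
\renewcommand\Im{\operatorname{Im}}

\begin{document}

\begin{center}
{\LARGE\bf Riesz bases of exponential divided differences:\\[1mm]
a short proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
\centerline{Abstract}
\noindent
S.~Avdonin and S.~Ivanov proved that the divided differences of exponentials
built from groups of close frequencies form a Riesz basis in $L^2(0,T)$
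exactly when the generating function satisfies the Helson--Szeg\H{o}
condition. We give a short direct proof. An exponential sum is encoded by a
rational function. One weighted Riesz projection recovers this function from
the values of the sum on $(0,T)$, and Cauchy's formula then gives the
coefficients. The theorems of Vasyunin and Pavlov are not used, nor is any
interpolation theorem.
\end{quotation}

\section{Introduction}

Expansions in exponentials $e^{i\lm t}$, $\lm\in\Lm$, are a basic tool of
spectral theory and of control theory, and one needs to know when they are
stable. For frequencies in a horizontal strip the answer is due to B.~Pavlov
\cite{Pavlov}; see also \cite{KNP}. Recall that a weight $w$ on $\R$
satisfies the \emph{Helson--Szeg\H{o} condition} if
\begin{equation}\label{HS}
w=\exp(u+\tilde v)\quad\text{for some real } u,v\in L^\infty(\R)
\text{ with } \|v\|_\infty<\pi/2,
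\end{equation}
where $\tilde v$ is the conjugate function. Let us say that $\Lm$ has
\emph{property} $(G_T)$ if there is an entire function $F$ of exponential
type (the \emph{generating function}) such that
\begin{itemize}\itemsep0pt
\item the zeros of $F$, counted with multiplicity, are exactly $\Lm$;
\item the indicator diagram of $F$ has width $T$;
\item $|F(x+ih)|^2$ satisfies \eqref{HS} for some real $h$.
\end{itemize}

\begin{theorem}[Pavlov]\label{pavlov}
For $\Lm$ in a horizontal strip, $\{e^{i\lm t}\}_{\lm\in\Lm}$ is a Riesz
basis in $L^2(0,T)$ if and only if $\Lm$ is separated and has property $(G_T)$.
\end{theorem}

When the frequencies gather in groups of close points, the exponentials of
each group should be replaced by their divided differences. D.~Ullrich
\cite{Ullrich} did this for groups of equal size close to the integers.
S.~Avdonin and S.~Ivanov \cite[Theorem~3]{AI} showed that $(G_T)$ is the exact
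condition for any finite union of separated sequences in a strip. Related
Ingham type inequalities are proved in \cite{AM,BKL}.

The proof in \cite{AI} has three stages. Vasyunin's theorem \cite{Vasyunin}
gives a Riesz basis of subspaces on the half-line. Pavlov's criterion for the
invertibility of a projector transfers it to $(0,T)$. A compactness argument
then bounds the inverse Gram matrices of the groups. F.~Gaunard
\cite{Gaunard} obtained a second proof, as part of a more general theorem
(in $L^p$, and with no strip). It combines Hartmann's description of traces of
Hardy spaces \cite{Hartmann} with the discrete Muckenhoupt weights of
Yu.~Lyubarskii and K.~Seip \cite{LS}. For real separated frequencies,
T.~Alemany and S.~Nitzan \cite{AN} have streamlined Pavlov's approach, working
with Ingham's inequality and model spaces.

In the present paper the theorem of Avdonin and Ivanov is proved without any
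of these intermediate results. We write an exponential sum $\f$ as the sum of
the residues of $e^{izt}Q(z)$, with $Q$ rational. If $\Phi$ is the Fourier
transform of $\f|_{(0,T)}$, suitably normalized, and $P_+$ is the Riesz
projection, then
$$
FQ=P_+(F\Phi).
$$
So the Helson--Szeg\H{o} theorem estimates $Q$ by $\f$. The coefficients of
$\f$ are integrals of $Q$ over contours around the groups. These contours stay
away from $\Lm$, so close and multiple points need no special treatment.
Besides the Helson--Szeg\H{o} theorem, only textbook facts on Hardy and
Paley--Wiener spaces are used; they are listed in Subsection~\ref{tools}.
Theorem~\ref{pavlov} for separated $\Lm$ is obtained as the case of one-point
groups.

\begin{remark}
Several ideas are borrowed. The link with the weighted Riesz projection is
Pavlov's, and our proof of necessity is a direct form of his argument on the
angle between two subspaces. Rational test functions are used for this purpose
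in \cite{AN}. The construction of $F$ from a biorthogonal element is standard;
see \cite{LS}, where the two half-planes are also treated separately, as in
Lemma~\ref{rational} below. G.~Gubreev and E.~Olefir \cite{GO} used weighted
estimates of the Hilbert transform to map generalized exponentials to rational
functions, and the identity above is in the same spirit. Formula
\eqref{hermite} is Hermite's, and Lemma~\ref{PP} is the argument of Plancherel
and P\'olya.
\end{remark}

\section{Main Results}

Throughout, $\Lm$ is an infinite sequence with $\sup_{\lm\in\Lm}|\Im\lm|<\infty$;
repetitions are allowed. It is the union of $N$ subsequences, in each of which
any two terms are at distance at least $\delta>0$. In particular, vertical
strips of width one contain a bounded number of points of $\Lm$. We fix a
radius
$$
0<r<r_0:=\delta/(2N).
$$
Points, zeros and poles are always counted with multiplicity. The signs
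$\lesssim$ and $\asymp$ denote inequalities whose constants do not depend on
the group, the function or the coefficients under consideration.

\subsection{Splitting of the spectrum}

Let $G_p$, $p=1,2,\dots$, be the components of the union of the open disks of
radius $r$ centered at the points of $\Lm$. The points of $\Lm$ in $G_p$ form
the $p$-th \emph{group}. We list them in any order as
$\lm_{1,p},\dots,\lm_{N_p,p}$.

Each group has $N_p\le N$ points. Indeed, otherwise we could choose $N+1$ of
them, one at a time, keeping the union of their disks connected. Their mutual
distances would be less than $2rN<\delta$, although two of them lie in the
same subsequence.

Let $\Gm_p$ be the positively oriented boundary of $G_p$. It consists of
finitely many circular arcs of total length at most $2\pi rN$, and
\begin{equation}\label{geom}
\operatorname{dist}(z,\Lm)\ge r,\qquad |z-\lm_{j,p}|\le 2rN
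\qquad (z\in\Gm_p,\ 1\le j\le N_p).
\end{equation}
We write $M_p(u):=\max_{\Gm_p}|u|$. If $\sigma$ is a product of at most $N$
factors $z-\lm_{j,p}$, then \eqref{geom} gives
\begin{equation}\label{contour}
\Bigl|\oint_{\Gm_p}u\,\sigma^{\pm1}\,dz\Bigr|\lesssim M_p(u).
\end{equation}

\subsection{Divided differences}

Put $\om_{0,p}:=1$ and $\om_{j,p}(z):=(z-\lm_{1,p})\cdots(z-\lm_{j,p})$. The
generalized divided difference of a function $u$, analytic near
$\overline{G_p}$, at the points $\lm_{1,p},\dots,\lm_{j,p}$ is
\begin{equation}\label{hermite}
(Ju)_{j,p}:=\frac1{2\pi i}\oint_{\Gm_p}\frac{u(z)}{\om_{j,p}(z)}\,dz,
\qquad 1\le j\le N_p.
\end{equation}
This agrees with the recursive definition used in \cite{AI}, repeated points
included: the kernels $1/\prod(z-\mu_k)$ satisfy the same recursion in the
points $\mu_k$.

If $\om_{j-1,p}$ divides $u$, then $(Ju)_{j,p}$ is the value of
$u/\om_{j-1,p}$ at $\lm_{j,p}$. By induction,
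\begin{equation}\label{kernel}
(Ju)_{1,p}=\dots=(Ju)_{k,p}=0\iff \om_{k,p}\text{ divides }u .
\end{equation}
In particular, $Ju=0$ means that $u$ vanishes on $\Lm$.

The choice $u(z)=e^{izt}$ gives the family of exponential divided differences
$$
\E:=\{\f_{j,p}\},\qquad
\f_{j,p}(t):=\frac1{2\pi i}\oint_{\Gm_p}\frac{e^{izt}}{\om_{j,p}(z)}\,dz .
$$

\subsection{Bases of elements}

\begin{theorem}[Avdonin and Ivanov]\label{main}
{\rm(i)} The family $\E$ is a Riesz basis in $L^2(0,T)$ if and only if $\Lm$
has property $(G_T)$.

{\rm(ii)} In that case, for all finite sequences $\{a_{j,p}\}$,
$$
\Bigl\|\sum_{j,p}a_{j,p}e^{i\lm_{j,p}t}\Bigr\|_{L^2(0,T)}^2
\gtrsim\sum_{j,p}|a_{j,p}|^2\prod_{k\ne j}|\lm_{j,p}-\lm_{k,p}|^2
\ge\sum_{j,p}|a_{j,p}|^2\,\delta_p^{2(N_p-1)},
$$
where $\delta_p:=\min_{k\ne j}|\lm_{j,p}-\lm_{k,p}|$. For a one-point group
both weights are $1$.
\end{theorem}

The words `in that case' are tacit in \cite{AI}. They are used in the proof
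given there and cannot be dropped, as $\Lm=\mathbb Z$, $T<2\pi$ shows.

\section{Proofs}

\subsection{Classical tools}\label{tools}

The norm in $L^2(\R)$ is denoted by $\|\cdot\|$. The \emph{spectrum} of
$f(x)=\int\psi(t)e^{ixt}dt\in L^2(\R)$ is the closed support of $\psi$. The
Hardy spaces $H^2_+$, $H^2_-$ of the half-planes $\C_\pm$ and the space $\PW$
consist of the functions with spectrum in $[0,\infty)$, $(-\infty,0]$ and
$[0,T]$, respectively. The orthogonal projections onto $H^2_\pm$ are $P_\pm$.

For an entire function $f\not\equiv0$ of exponential type put
$$
\tau_\pm(f):=\limsup_{y\to+\infty}y^{-1}\log|f(\pm iy)|.
$$
The width of its indicator diagram is $\tau_+(f)+\tau_-(f)$. Multiplication by
a nonzero rational function does not change $\tau_\pm$.

\medskip
(A) \emph{Paley--Wiener theorem} \cite{Levin}. A nonzero $f\in L^2(\R)$ has
compact spectrum if and only if it extends to an entire function of
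exponential type. The endpoints of the spectrum are then $-\tau_+(f)$ and
$\tau_-(f)$. In particular, if $f\in\PW$ and $R$ is a rational function
bounded at infinity such that $fR$ is entire, then $fR\in\PW$.

\medskip
(B) \emph{Helson--Szeg\H{o} theorem} \cite{HS}; see also \cite{HMW} and
\cite[Ch.~IV,~VI]{Garnett}. If $w$ satisfies \eqref{HS}, then so does $1/w$,
the function $w/(1+x^2)$ is integrable, and
\begin{equation}\label{riesz}
\int_\R|P_+g|^2w\,dx\lesssim\int_\R|g|^2w\,dx
\end{equation}
for all $g\in L^2(\R)\cap L^2(w)$. Conversely, if $w\ge0$,
$0<\int w/(1+x^2)\,dx<\infty$, and \eqref{riesz} holds for all rational
$g\in L^2(\R)$, then $w$ satisfies \eqref{HS}. (The converse is the theorem
for the circle, transferred by $g(x)=(x+i)^{-1}q\bigl(\frac{x-i}{x+i}\bigr)$
with $q$ a trigonometric polynomial.)

\medskip
(C) \emph{Canonical factorization and Smirnov's theorem}
\cite[Ch.~II]{Garnett}. A nonzero entire function in $H^2_+$ equals
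$e^{iaz}BO$ in $\C_+$, where $a\ge0$, $B$ is the Blaschke product of its zeros
and $O$ is outer. If $u\in H^2_+$ vanishes at the zeros of $B$, then
$u/B\in H^2_+$. If $u\in H^2_+$ and $u/O\in L^1(\R)$, then
$u/O\in H^1(\C_+)$, and hence $\int_\R u/O\,dx=0$.

\medskip
We shall also use vertical translations. Replacing $\Lm$ by $\Lm-ih$ and
$F(z)$ by $F(z+ih)$ preserves $(G_T)$ and multiplies all exponential sums by
$e^{ht}$. This is an isomorphism of $L^2(0,T)$, so Theorem~\ref{main} is
invariant under such translations.

\subsection{Two estimates on the contours}

Let $\|u\|_y$ be the $L^2$ norm of $u$ on the line $\Im z=y$.

\begin{lemma}\label{PP}
Let all $G_p$ lie in the half-plane $\Im z\ge y+1$, and let $u$ belong to the
Hardy space $H^2$ of the half-plane $\Im z>y$. Then
$$
\|Ju\|_{\ell^2}^2\lesssim\sum_pM_p(u)^2\lesssim\|u\|_y^2 .
$$
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{contour}. By the mean value
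inequality, $M_p(u)^2$ is at most the area integral of $|u|^2$ over the
$1$-neighborhood of $G_p$. These neighborhoods have bounded overlap, since
their diameters are bounded and the $G_p$ contain disjoint disks of radius
$r$. They lie in a strip $y<\Im z<y'$, and the integral of $|u|^2$ over this
strip is at most $(y'-y)\|u\|_y^2$.
\end{proof}

A function $f(z)=\int_0^T\psi(t)e^{izt}dt\in\PW$ belongs to $H^2$ of every
half-plane $\Im z>y$, and $\|f\|_y\le e^{T|y|}\|f\|$. So $J:\PW\to\ell^2$ is
bounded. Moreover,
$$
(Jf)_{j,p}=\int_0^T\psi(t)\f_{j,p}(t)\,dt .
$$
By duality, the upper Riesz inequality
$\|\sum a_{j,p}\f_{j,p}\|_{L^2(0,T)}\lesssim\|a\|_{\ell^2}$ always holds.
Likewise, $\E$ is complete if and only if $J$ is injective on $\PW$, and $\E$
is a Riesz basis if and only if $J:\PW\to\ell^2$ is an isomorphism.

Denote by $\RR$ the linear space of rational functions which vanish at
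infinity and whose poles, with multiplicity, form a subsequence of $\Lm$.

\begin{lemma}\label{rational}
If $Q\in\RR$ has no real poles, then $\sum_pM_p(Q)^2\lesssim\|Q\|^2$.
\end{lemma}

\begin{proof}
The functions $P_\pm Q$ are the sums of the principal parts of $Q$ in
$\C_\mp$. They belong to $\RR$, and their norms are at most $\|Q\|$. By
symmetry we may therefore assume that $Q\in H^2_-$. Fix $y\le0$ as in
Lemma~\ref{PP}; then $\|Q\|_y\le\|Q\|$.

Let $\mu$ run over the poles of $Q$, let $\mu^*:=\bar\mu+2iy$ be the
reflection of $\mu$ in the line $\Im z=y$, and put
$b(z):=\prod_\mu(z-\mu)/(z-\mu^*)$. Then $bQ$ belongs to $H^2$ of the
half-plane $\Im z>y$, and $\|bQ\|_y=\|Q\|_y$. For $z\in\Gm_p$,
$$
|b(z)|^{-2}=\prod_\mu\Bigl(1+\frac{4(\Im z-y)(\Im\mu-y)}{|z-\mu|^2}\Bigr)
\le\exp\Bigl(C\sum_{\lm\in\Lm}\frac1{|z-\lm|^2}\Bigr)\lesssim1,
$$
because $\operatorname{dist}(z,\Lm)\ge r$ and vertical strips of width one
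contain a bounded number of points of $\Lm$. Thus $M_p(Q)\lesssim M_p(bQ)$,
and Lemma~\ref{PP} applied to $bQ$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}: sufficiency and assertion (ii)}

Assume $(G_T)$. After a translation we have $h=0$. After multiplying $F$ by
$e^{icz}$ with a suitable real $c$, we also have $\tau_+(F)=0$ and
$\tau_-(F)=T$. By (B), both $F/(x+i)$ and $1/((x+i)F)$ belong to $L^2(\R)$; in
particular, $F$ has no real zeros. By (A),
\begin{equation}\label{FQ}
FQ\in\PW\quad\text{for every }Q\in\RR .
\end{equation}

\emph{Step 1. The main estimate.} For $Q\in\RR$, let $\f_Q(t)$ be the sum of
the residues of $e^{izt}Q(z)$, and put
$\Phi(z):=i\int_0^T\f_Q(t)e^{-izt}dt$. Then
$$
\Phi(z)=Q(z)-e^{-iTz}S(z)\quad\text{for some }S\in\RR .
$$
Indeed, for $Q=1/(z-\lm)$ we have $\f_Q=e^{i\lm t}$, and integration gives the
formula with $S=e^{i\lm T}/(z-\lm)$. Poles of higher order are obtained by
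differentiating in $\lm$, and the general case follows by linearity.

Multiply the formula by $F$. By \eqref{FQ}, the spectrum of $FQ$ lies in
$[0,T]$ and that of $e^{-iTz}FS$ lies in $[-T,0]$. Hence
$$
FQ=P_+(F\Phi).
$$
Now \eqref{riesz} with $w=|F|^{-2}$ and $g=F\Phi$ reads
$\|Q\|\lesssim\|\Phi\|$. Lemma~\ref{rational} and Plancherel's theorem give
\begin{equation}\label{key}
\sum_pM_p(Q)^2\lesssim\|\f_Q\|_{L^2(0,T)}^2,\qquad Q\in\RR .
\end{equation}

\emph{Step 2. The coefficients.} Let $\{a_{j,p}\}$ be a finite sequence and
$Q=\sum a_{j,p}/\om_{j,p}$, so that $\f_Q=\sum a_{j,p}\f_{j,p}$. Then
$$
a_{j,p}=\frac1{2\pi i}\oint_{\Gm_p}Q\,\om_{j-1,p}\,dz .
$$
Indeed, the other groups contribute no poles in $\overline{G_p}$. The function
$\om_{j-1,p}/\om_{k,p}$ is a polynomial for $k<j$ and equals
$1/(z-\lm_{j,p})$ for $k=j$. For $k>j$ it is $O(z^{-2})$ at infinity and has
all its poles in $G_p$, so its integral vanishes. Thus
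$|a_{j,p}|\lesssim M_p(Q)$ by \eqref{contour}, and \eqref{key} yields the lower
Riesz inequality.

For (ii), take $Q=\sum a_{j,p}/(z-\lm_{j,p})$, so that
$\f_Q=\sum a_{j,p}e^{i\lm_{j,p}t}$. This time
$$
a_{j,p}\prod_{k\ne j}(\lm_{j,p}-\lm_{k,p})
=\frac1{2\pi i}\oint_{\Gm_p}Q(z)\prod_{k\ne j}(z-\lm_{k,p})\,dz ,
$$
and (ii) follows from \eqref{contour} and \eqref{key}.

\medskip
\emph{Step 3. Completeness.} Let $f\in\PW$ vanish on $\Lm$. Then $g:=f/F$ is
entire, and $g/(x+i)\in L^1(\R)$ by the Cauchy--Schwarz inequality. Fix
$\lm\in\Lm$ and write $g=f_1/F_1$, where $f_1:=f/(z-\lm)$ and
$F_1:=F/(z-\lm)$ belong to $\PW$. By (A), the spectrum of $F_1$ contains both
$0$ and $T$.

Since it contains $0$, the factorization (C) of $F_1$ has $a=0$, that is,
$F_1=BO$. For $\zeta\in\C_-$, apply (C) to
$u=f_1/((z-\zeta)B)\in H^2_+$. We obtain
$$
\int_\R\frac{g(x)}{x-\zeta}\,dx=0 .
$$
Since the spectrum contains $T$, the same argument in the lower half-plane,
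applied to $e^{-iTz}f_1$ and $e^{-iTz}F_1$, gives this equality for
$\zeta\in\C_+$. Subtracting the equalities for $\zeta$ and $\bar\zeta$, we see
that the Poisson integral of $g$ vanishes. So $g=0$ and $f=0$. Thus $\E$ is
complete, and it is a Riesz basis. \qed

\subsection{Proof of Theorem \ref{main}: necessity}

Let $\E$ be a Riesz basis, so that $J:\PW\to\ell^2$ is an isomorphism.
Translate $\Lm$ so that all $G_p$ lie in the half-plane $\Im z\ge1$.

\medskip
\emph{Step 1. The generating function.} Let $\lm$ be the last point of the
first group, and let $f_0\in\PW$ be such that $Jf_0$ is the unit vector with
index $(N_1,1)$. By \eqref{kernel}, the function $F:=(z-\lm)f_0$ vanishes on
$\Lm$.

No nonzero element of $\PW$ vanishes on $\Lm$. Therefore $F$ has no additional
zero $\mu$, since $F/(z-\mu)$ would be such an element. If the spectrum of
$f_0$ lay in $[0,T-\eps]$ or in $[\eps,T]$ for some $\eps>0$, then
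$(1-e^{i\eps(z-\lm)})f_0$ or $(1-e^{-i\eps(z-\lm)})f_0$, respectively, would
also be such an element. Hence, by (A), the indicator diagram of $F$ has width
$T$.

\medskip
\emph{Step 2. The Helson--Szeg\H{o} condition.} Since $f_0\in L^2(\R)$, the
function $|F|^2/(1+x^2)$ is integrable. Let $g\in L^2(\R)$ be rational and
$g_\pm:=P_\pm g$. The functions $(z-\lm)g_\pm$ are bounded and analytic in
$\C_\pm$, and $Fg_\pm=f_0\cdot(z-\lm)g_\pm$. So the spectrum of $Fg_+$ lies in
$[0,\infty)$, and that of $Fg_-$ lies in $(-\infty,T]$. Cut the first spectrum
at $T$:
$$
Fg_+=f+u,\qquad f\in\PW,\quad u\in e^{iTz}H^2_+ .
$$
Then $u$ is the orthogonal projection of $Fg$ onto $e^{iTz}H^2_+$, whence
$\|u\|\le\|Fg\|$. Since $Fg_+$ vanishes on $\Lm$, we have $Jf=-Ju$. By the
invertibility of $J$ and Lemma~\ref{PP} with $y=0$,
$$
\|f\|\lesssim\|Jf\|_{\ell^2}=\|Ju\|_{\ell^2}\lesssim\|u\| .
$$
Consequently $\|Fg_+\|\lesssim\|Fg\|$. This is \eqref{riesz} for $w=|F|^2$,
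and by (B) the weight $|F|^2$ satisfies \eqref{HS}. Thus $\Lm$ has property
$(G_T)$, and the theorem is proved. \qed

\begin{remark}
Steps 1 and 2 of the proof of sufficiency use only \eqref{FQ} and the
Helson--Szeg\H{o} condition. So if $F$ has further zeros besides $\Lm$, or an
indicator diagram of width less than $T$, they still show that $\E$ is a Riesz
basis in its closed span and that the estimate (ii) holds.
\end{remark}

\end{document}
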